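\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Non}{Non}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\title{A Short Proof of the Sharp Bound for the Number of Components of Real Zero Sets of $4$-nomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Perrucci's theorem that a polynomial with four terms, with real exponents and in any number of variables, has a positive zero set with at most three connected components. In the only non-trivial case, a monomial change of variables turns the polynomial into a binomial in $x$ plus a binomial in $y$. The zero set is then a graph, or is homeomorphic to a curve $s^2=g(x)$ where $g'$ changes sign at most once. Only linear algebra and one-variable calculus are used, and singular zero sets need no separate treatment. Iterating the argument gives the known sharp bound of two components for $n+2$ terms whose exponents affinely span $\R^n$.
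\end{abstract}

\section{Introduction}

By Descartes' Rule of Signs, a univariate polynomial with $m$ terms has at most $m-1$ positive roots. This also holds for real exponents: divide by one of the monomials, differentiate, and use Rolle's theorem and induction. In several variables one asks instead for the number of connected components of the positive zero set. For four terms the question was answered by Perrucci \cite{Per}, whose notation we adopt.

Write $\R_+=(0,\infty)$, and $x^a=x_1^{a_1}\cdots x_n^{a_n}$ for $x\in\R_+^n$ and $a\in\R^n$.

\begin{defn}
A function $f(x)=\sum_{i=1}^m c_ix^{a_i}$ on $\R_+^n$, with non-zero real coefficients $c_i$ and distinct exponents $a_i\in\R^n$, is called an \emph{$m$-nomial}. Its \emph{Newton polytope} $\Newt(f)$ is the convex hull of the $a_i$.
\end{defn}

\begin{defn}
For $Z\subset\R_+^n$, let $\Tot(Z)$ count the connected components of $Z$, $\Comp(Z)$ the compact ones and $\Non(Z)$ the others. The maxima of these numbers over the zero sets of $k$-nomials in $n$ variables, $1\le k\le m$, are written $P(n,m)$, $P_{comp}(n,m)$ and $P_{non}(n,m)$.
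\end{defn}

Our purpose is a new proof of the main result of \cite{Per}.

\begin{thm}[{\cite[Theorem 4]{Per}}]\label{main}
The following hold.
\begin{enumerate}
\item $P_{comp}(2,4)=1$.
\item $P_{non}(2,4)=3$.
\item $P(n,4)=3$ for every $n\ge1$.
\item $\Tot(f^{-1}(0))\le2$ for every bivariate $4$-nomial $f$ with $\dim\Newt(f)=2$.
\end{enumerate}
\end{thm}

The proof rests on a choice of coordinates. It is customary to move three of the exponents to $(0,0)$, $(1,0)$ and $(0,1)$, which leaves a mixed fourth monomial. We instead cover the four exponents by two crossing lines and take these lines as the axes. No mixed monomial remains, and the equation $f=0$ can be solved for one variable.

The same step can be repeated in higher dimension. This gives an elementary proof of the next result, which is not needed for Theorem \ref{main}.

\begin{thm}\label{quadric}
Let $f$ be an $m$-nomial in $n$ variables with $m\le\dim\Newt(f)+2$, and let $Z=f^{-1}(0)$. Some homeomorphism $\R_+^n\to\R^n$ carries $Z$ onto the zero set of a polynomial of degree at most two. In particular $\Tot(Z)\le2$, and for $n\ge2$ a compact component of $Z$ is all of $Z$.
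\end{thm}

As a special case we recover \cite[Theorem 5]{Per}, where the bound obtained is $\Non(Z)\le12$.

\begin{thm}\label{five}
The zero set $Z$ of a trivariate $5$-nomial with three-dimensional Newton polytope satisfies $\Non(Z)\le\Tot(Z)\le2$, and $\Non(Z)=2$ occurs.
\end{thm}

Our contribution is the proofs; we claim no priority for the statements. The estimate for general $P(n,m)$ in \cite[Theorem 2]{Per} is an independent result based on Khovanski's theorem, and we do not revisit it.

Section 2 reviews earlier proofs and recalls monomial changes of variables. Theorem \ref{main} is proved in Section 3, Theorem \ref{quadric} in Section 4 and Theorem \ref{five} in Section 5.

\section{Preliminaries}

\subsection{Previously known proofs}

None of the results mentioned in this subsection is used in our proofs.

The proof in \cite{Per} has three parts. Non-compact components of smooth curves are bounded by quoting a theorem of Li, Rojas and Wang \cite[Theorem 3]{LRW}, which relies on the moment map. Singular curves are handled by following their branches with the implicit function theorem. Compact components require a further argument involving the Jordan curve theorem. The last two parts start from a case analysis of the signs of the coefficients and the shape of the Newton polygon.

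Bihan, Rojas and Stella \cite{BRS} bounded the number of components for $(n+2)$-nomials with $n$-dimensional Newton polytope. The sharp bound $2$ is attributed in \cite{DRR} to Bihan's 2011 habilitation thesis. The shortest argument we know of is the account of this approach by Bihan, Humbert and Tavenas \cite[Section 1]{BHT}. It assumes that the zero set is smooth, deforms the coefficients, controls the topology along the deformation by stratified Morse theory, and ends with Viro's patchworking on the two triangulations of a circuit. Isotopy types in this setting, singular ones included, are the subject of \cite{BCDPRR}. Their description by quadrics comes from that line of work, and already appears as a conjecture in \cite{RR}.

Some of our ingredients have precedents. Monomial changes of variables are used throughout \cite{LRW,Per}, and the affine relation among the exponents is the standard tool for circuits (see \cite{BRS}). The closest precedent is Perrucci's observation, in his treatment of compact components, that the minimum of his normal form along vertical lines is a trinomial \cite[proof of Theorem 8]{Per}. Our function $-g$ is a minimum of the same kind, and in our coordinates it determines the whole curve. The substitution in Lemma \ref{binomial} is the one from the one-variable Morse lemma. In Section 4 we use a hyperplane separating the positive terms from the negative ones, as Feliu and Telek do in \cite{FT}.

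\subsection{Monomial changes of variables}

Let $f=\sum_{i=1}^m c_ix^{a_i}$ be an $m$-nomial in $n$ variables, and let $T(a)=Ba+v$ be an invertible affine map of $\R^n$. The map $h_B(x)=\exp(B^{\top}\log x)$, with $\exp$ and $\log$ taken coordinatewise, is a homeomorphism of $\R_+^n$, and
\[
\sum_{i=1}^m c_ix^{T(a_i)}=x^v f(h_B(x)).
\]
So applying $T$ to the exponents changes the zero set only by a homeomorphism. We call two $m$-nomials \emph{equivalent} if they are related in this way, up to an overall sign.

\begin{rem}\label{easy}
Let $d=\dim\Newt(f)$ and $Z=f^{-1}(0)$.
\begin{enumerate}
\item[(a)] If $d<n$, move the exponents into $\R^d\times\{0\}$. Then $Z$ is homeomorphic to $Z'\times\R_+^{n-d}$, where $Z'$ is the zero set of an $m$-nomial in $d$ variables with $d$-dimensional Newton polytope. Hence $\Tot(Z)=\Tot(Z')$ and $\Comp(Z)=0$.
\item[(b)] If $m=d+1$, move the exponents to $0,e_1,\dots,e_d$. The function becomes affine and its zero set convex. Hence $\Tot(Z)\le1$.
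\end{enumerate}
\end{rem}

\section{On $4$-nomials in two variables}

We first separate the variables.

\begin{lem}\label{separate}
Every bivariate $4$-nomial $f$ with $\dim\Newt(f)=2$ is equivalent to one of the form
\[
\bigl(c_1y^{\alpha}+c_2y^{-\beta}\bigr)+\bigl(c_3x^{\gamma}+c_4x^{\delta}\bigr),
\qquad \alpha,\beta,c_1>0 .
\]
\end{lem}

\begin{proof}
Four points of the plane satisfy a non-trivial relation $\sum b_ia_i=0$ with $\sum b_i=0$. Since the points are distinct, at least three of the $b_i$ are non-zero, so two of them have the same sign. After renumbering and scaling, $b_1,b_2>0$ and $b_1+b_2=1=-b_3-b_4$. The point
\[
b_1a_1+b_2a_2=(-b_3)a_3+(-b_4)a_4
\]
then lies strictly between $a_1$ and $a_2$, and also on the line $a_3a_4$. The lines $a_1a_2$ and $a_3a_4$ are distinct because $\dim\Newt(f)=2$. Send them to the vertical and the horizontal axis by an invertible affine map, with $a_1$ above the origin and hence $a_2$ below it. Finally, change the overall sign if $c_1<0$.
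\end{proof}

Next we straighten the binomial in $y$.

\begin{lem}\label{binomial}
Let $\varphi(y)=c_1y^{\alpha}+c_2y^{-\beta}$ with $\alpha,\beta,c_1>0$. If $c_2<0$, then $\varphi:\R_+\to\R$ is a homeomorphism. If $c_2>0$, then $\varphi=\mu+\sigma^2$ for a constant $\mu$ and a homeomorphism $\sigma:\R_+\to\R$.
\end{lem}

\begin{proof}
We have $\varphi'(y)=y^{-\beta-1}(\alpha c_1y^{\alpha+\beta}-\beta c_2)$. If $c_2<0$, then $\varphi$ increases strictly from $-\infty$ to $+\infty$. If $c_2>0$, it decreases strictly from $+\infty$ to a minimum $\mu=\varphi(y_0)$ and then increases strictly to $+\infty$. In that case take $\sigma(y)=\sign(y-y_0)\sqrt{\varphi(y)-\mu}$.
\end{proof}

The components can now be read off.

\begin{prop}\label{curve}
Let $f$ be a bivariate $4$-nomial with $\dim\Newt(f)=2$. Then $Z=f^{-1}(0)$ is empty, or connected, or has exactly two components, both non-compact.
\end{prop}

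\begin{proof}
Take $f$ as in Lemma \ref{separate} and apply Lemma \ref{binomial}. If $c_2<0$, then $Z$ is the graph of the continuous function $x\mapsto\varphi^{-1}(-c_3x^\gamma-c_4x^\delta)$ on $\R_+$, so it is connected. If $c_2>0$, the substitution $s=\sigma(y)$ maps $Z$ homeomorphically onto
\[
W=\{(x,s)\in\R_+\times\R \mid s^2=g(x)\},\qquad g(x)=-\mu-c_3x^\gamma-c_4x^\delta .
\]
Thus $W$ is the union of the graphs of $\sqrt g$ and $-\sqrt g$ over $D=\{g\ge0\}$, and the two graphs meet exactly over the zeros of $g$.

The derivative $g'(x)=-x^{\gamma-1}(\gamma c_3+\delta c_4x^{\delta-\gamma})$ changes sign at most once, since the bracket is monotone. So either $D$ or its complement in $\R_+$ is an interval, possibly empty or a single point. This leaves three possibilities.
\begin{itemize}
\item $g$ has no zero. Then $W$ is empty, or its components are the two graphs, each lying over all of $\R_+$.
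\item $g$ has a zero and $D$ is an interval. Then the two graphs are connected and meet, so $W$ is connected.
\item $D=(0,r]\cup[r',\infty)$ with $0<r<r'$. Then $g(r)=g(r')=0$, so $W$ has exactly one component over each of these two intervals.
\end{itemize}
Whenever there are two components, each projects onto a non-compact interval and is therefore non-compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be an $m$-nomial in $n$ variables with $m\le4$. Put $Z=f^{-1}(0)$ and $d=\dim\Newt(f)$, so that $d\le m-1$. One of the following holds.
\begin{itemize}
\item $m=d+1$. Then $\Tot(Z)\le1$ by Remark \ref{easy}(b).
\item $d=1$. By Descartes' Rule and Remark \ref{easy}(a), $\Tot(Z)\le3$, and $\Comp(Z)=0$ if $n\ge2$.
\item $d=2$ and $m=4$. By Proposition \ref{curve} and Remark \ref{easy}(a), $\Tot(Z)\le2$ and $\Comp(Z)\le1$.
\end{itemize}
This proves all the upper bounds. As noted in \cite{Per}, the zero set of the $4$-nomial $(x_1-1)(x_1-2)(x_1-3)$ has three components, which are non-compact for $n\ge2$. The zero set of $x_1+x_2+x_1^{-1}x_2^{-1}-3$ is the compact set $\{(1,1)\}$, by the inequality of arithmetic and geometric means. So the bounds in items 1--3 are attained.
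\end{proof}

\section{On $(n+2)$-nomials in $n$ variables}

Say that a function $f$ on $\R_+^n$ has a \emph{quadratic model} if $f\circ H=\rho\,Q$ for a homeomorphism $H:\R^n\to\R_+^n$, a continuous function $\rho>0$ and a polynomial $Q$ of degree at most two. Constants have this property. It is preserved by equivalence and by adjoining unused variables.

\begin{proof}[Proof of Theorem \ref{quadric}]
We show by induction on $n$ that $f$ has a quadratic model. For $n=0$ it is a constant. Let $n\ge1$. By Remark \ref{easy}(a) and induction we may assume $\dim\Newt(f)=n$, so $m$ is $n+1$ or $n+2$. Write points of $\R_+^n$ as $(x,y)$ with $y\in\R_+$, and points of $\R^n$ as $t=(t',t_n)$.

Suppose $m=n+1$. If all the coefficients have the same sign, take $Q=\pm1$. Otherwise, since the exponents are affinely independent, there is a non-constant affine function with the value $\sign(c_i)$ at each $a_i$. Using it as the last coordinate on the exponents, we may assume $f=U(x)y-V(x)y^{-1}$ with $U,V$ continuous and positive. Then $(x,y)\mapsto(x,f(x,y))$ is a homeomorphism onto $\R_+^{n-1}\times\R$, because $f=t_n$ has the unique positive solution $y=\bigl(t_n+\sqrt{t_n^2+4UV}\bigr)/(2U)$. So we can take $Q=t_n$.

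Suppose $m=n+2$. As in Lemma \ref{separate}, the affine relation among the exponents gives, after renumbering, a point strictly between $a_1$ and $a_2$ which lies in the affine span $E$ of $a_3,\dots,a_{n+2}$. We have $\dim E\le n-1$, while $E$ and the line $a_1a_2$ meet and together span $\R^n$. So $E$ is a hyperplane not containing this line, and $a_3,\dots,a_{n+2}$ are affinely independent. Sending $E$ to $\R^{n-1}\times\{0\}$ and the line to the last axis, we may assume
\[
f(x,y)=\varphi(y)+\psi(x),
\]
where $\varphi$ is as in Lemma \ref{binomial} and $\psi$ has affinely independent exponents.

If $c_2<0$, then $(x,y)\mapsto(x,f(x,y))$ is again a homeomorphism onto $\R_+^{n-1}\times\R$, and we take $Q=t_n$. If $c_2>0$, then $f=\sigma(y)^2+f_1(x)$ with $f_1=\mu+\psi$. The non-zero exponents of $f_1$ are affinely independent, so $f_1$ is zero or has at most $\dim\Newt(f_1)+2$ terms. By induction it has a quadratic model $f_1\circ H_1=\rho_1Q_1$. The homeomorphism
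\[
H(t)=\Bigl(H_1(t'),\ \sigma^{-1}\bigl(t_n\sqrt{\rho_1(t')}\,\bigr)\Bigr)
\]
gives $f(H(t))=\rho_1(t')\bigl(t_n^2+Q_1(t')\bigr)$, which completes the induction.

It remains to count the components of $Q^{-1}(0)$. Completing squares shows that, up to an affine change of variables and a non-zero factor, $Q$ has one of three forms.
\begin{itemize}
\item $Q=t_n-q(t')$. The zero set is a graph over $\R^{n-1}$, hence connected.
\item $Q$ is a quadratic form, possibly zero. The zero set is a cone containing the origin, hence connected.
\item $Q=|u|^2-|v|^2-1$, where $t=(u,v,w)$ and $u\in\R^k$. The zero set is empty if $k=0$. Otherwise $(u,v,w)\mapsto(u/|u|,v,w)$ maps it homeomorphically onto $S^{k-1}\times\R^{n-k}$.
\end{itemize}
The only disconnected case is $k=1$. It gives two copies of $\R^{n-1}$, which are non-compact for $n\ge2$.
\end{proof}

\section{On $5$-nomials in three variables}

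\begin{proof}[Proof of Theorem \ref{five}]
The upper bound is Theorem \ref{quadric} with $n=3$ and $m=5$. For sharpness, consider for $n\ge2$ the $(n+2)$-nomial
\[
x_1+x_1^{-1}-3-x_2-\dots-x_n ,
\]
whose Newton polytope has dimension $n$. Solving for $x_1$ shows that its zero set consists of two continuous graphs over $\R_+^{n-1}$, one in $\{x_1<1\}$ and one in $\{x_1>1\}$. Take $n=3$.
\end{proof}

With $n=2$, the same example shows that item 4 of Theorem \ref{main} is sharp.

\end{document}
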